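\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\AA{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\scF{\mathscr{F}}
\newcommand\bD{\mathbf{D}}
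\newcommand\bX{\mathbf{X}}
\newcommand\bfu{\mathbf{u}}
\newcommand\bfx{\mathbf{x}}
\newcommand\rH{\mathrm{H}}
\newcommand\rO{\mathrm{O}}
\newcommand\oX{\overline{X}}
\newcommand\BB{\mathrm{BB}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\title[Line bundles and Hodge classes on Baily--Borel compactifications]{Line bundles and Hodge classes on the Baily--Borel compactification of the moduli space of K3 surfaces and generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Li, M\"uller and Ye proved that the Picard group of the Baily--Borel compactification of the moduli space of quasi-polarized K3 surfaces of genus $g$ is generated by some multiple of the Hodge class $\lambda$. We determine this multiple for every $g$.

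We also extend their theorem to every codimension $r$. Let $X$ be the orthogonal Shimura variety attached to any lattice of signature $(2,n)$ and any congruence subgroup. For $r\geq2$ and $n\geq 3r+3$, a Hodge class of codimension $r$ on $X$ extends to the Baily--Borel compactification if and only if it is divisible by $\lambda^2$. The bound $3r+3$ is optimal for every $r$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Picard group of the moduli space of K3 surfaces}
Let $\scF_g$ be the coarse moduli space of quasi-polarized K3 surfaces of genus $g\geq2$, and let $\overline{\scF}_g$ be its Baily--Borel compactification. The rational Picard group of $\scF_g$ is spanned by Noether--Lefschetz divisors \cite{BLMM17}, and its dimension grows with $g$. In contrast, Huang, Li, M\"uller and Ye \cite[Thm.~1.1]{HLMY} showed that $\Pic(\overline{\scF}_g)$ is infinite cyclic, generated by an unspecified multiple of the extended Hodge class $\overline\lambda$. One may ask which multiple this is, and what the theorem becomes in higher codimension. Our first result answers the first question.

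\begin{theorem}\label{thm:K3}
For every $g\geq 2$ we have $\Pic(\overline{\scF}_g)=\ZZ\cdot d_g\overline\lambda$, where
\[
d_g=2^5\cdot3^3\cdot5^{e}\cdot7\cdot11\cdot13\cdot17\cdot19,
\qquad
e=\begin{cases}2&\text{if $5$ is a square modulo $4g-4$,}\\ 1&\text{otherwise.}\end{cases}
\]
\end{theorem}

Thus $d_g=6983776800$ for $g=2,6,12,20,30,32,\dots$, and $d_g=1396755360$ for the remaining genera.

\subsection{Hodge classes on orthogonal Shimura varieties}
Let $M$ be a lattice of signature $(2,n)$, let $\bD$ be the associated connected Hermitian domain, and let $\Gamma\leq\rO(M)$ be a congruence subgroup preserving $\bD$. Write $X=\Gamma\backslash\bD$, and let $\oX$ be its Baily--Borel compactification. For $2r<n-1$ the Hodge structure on $\rH^{2r}(X,\QQ)$ is pure, and we put
\[
\Hdg^r(X)=\rH^{2r}(X,\QQ)\cap\rH^{r,r}(X),\qquad
\Hdg^r(X)^{\BB}=\Hdg^r(X)\cap\operatorname{im}\rH^{2r}(\oX,\QQ).
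\]
The second group contains the restriction of the $r$-th Chern class of every algebraic vector bundle on $\oX$. It also contains the class of every complete subvariety of $X$ of codimension $r$. Since $\oX$ is normal and $\rH^1(X,\QQ)=0$, the group $\Pic_\QQ(\oX)$ embeds in $\Hdg^1(X)^{\BB}$.

The equality $\Pic_\QQ(\oX)=\QQ\overline\lambda$ is proved in \cite{HLMY} for $n>8$, under splitting conditions on $M$ and for $\Gamma$ containing the stable orthogonal group. Li and Ye \cite[Thm.~1.4]{LY26} removed the conditions on $M$ and $\Gamma$ for $n\geq10$. These statements are contained in the case $r=1$ of our main theorem.

\begin{theorem}\label{thm:main}
Let $r\geq1$ and $n\geq3r+3$. For every lattice $M$ of signature $(2,n)$ and every congruence subgroup $\Gamma$,
\[
\Hdg^r(X)^{\BB}=
\begin{cases}
\QQ\lambda&\text{if } r=1,\\
\lambda^2\cdot\Hdg^{r-2}(X)&\text{if } r\geq2.
\end{cases}
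\]
\end{theorem}

The bound on $n$ cannot be lowered in any codimension.

\begin{theorem}\label{thm:sharp}
Let $r\geq1$ and $n=3r+2$. There are a lattice $M$ of signature $(2,n)$ and a congruence subgroup $\Gamma$ for which $\Hdg^r(X)^{\BB}$ contains a class outside $\lambda\cdot\rH^{2r-2}(X,\QQ)$.
\end{theorem}

The space $\scF_g$ is the quotient of $\bD$ by the stable orthogonal group of
$\Lambda_g=\langle2-2g\rangle\oplus E_8(-1)^{\oplus2}\oplus U^{\oplus2}$, so that $n=19$. Together with \cite{BLMM17}, Theorem~\ref{thm:main} gives the following.

\begin{corollary}
Let $2\leq r\leq5$. A class in $\Hdg^r(\scF_g)$ extends to $\overline{\scF}_g$ if and only if it is $\lambda^2$ times a rational combination of Noether--Lefschetz cycles of codimension $r-2$. In particular, the second Chern class of every algebraic vector bundle on $\overline{\scF}_g$ restricts to a multiple of $\lambda^2$ in $\rH^4(\scF_g,\QQ)$.
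\end{corollary}

\begin{remark}
Theorem~\ref{thm:sharp} concerns cohomology classes, for suitably chosen lattices and levels. We do not determine the optimal range of $r$ for $\scF_g$ itself. Like \cite{HLMY}, our results use \cite{BLMM17} and hence Arthur's classification \cite{Ar13}. The proof of Theorem~\ref{thm:sharp} uses that classification directly.
\end{remark}

\subsection{The proof strategy}
The proof in \cite{HLMY} combines the obstructions of Bruinier--Freitag \cite{BF01} along the boundary curves with a basis problem for elliptic modular forms. We keep the idea that theta series detect the obstructions, and proceed as follows.

\begin{enumerate}[leftmargin=*]
\item (Two obstructions) Write a class as $\alpha_r+\lambda\alpha_{r-1}+\lambda^2\alpha'$ with $\alpha_r,\alpha_{r-1}$ primitive. The last term always extends. The zero-dimensional cusps obstruct $\alpha_r$, and the boundary curves obstruct $\lambda\alpha_{r-1}$.

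\item (Theta lifts) Primitive Hodge classes come from Kudla--Millson lifts of Siegel cusp forms (cf.~\cite{BZ26}). As in the work of Rallis \cite{Ra84} and Funke--Millson \cite{FM13}, their boundary values are theta lifts to smaller quadratic spaces.

\item (Non-vanishing) A cusp form of degree $r$ and of the relevant weight has a non-zero lift to each of these spaces of dimension at least $3r+3$. We use the Rankin--Selberg integral of Andrianov and Piatetski-Shapiro--Rallis \cite{PSR88}. The same range appears in the convergence results of Duke--Howe--Li \cite{DHL92} and Shimura \cite{Sh96}; we give a direct argument without $L$-functions.

\item (Optimality) One dimension lower, certain forms of Ikeda type \cite{Ik01} have no such lift, for a local reason. For a related use of local obstructions, see \cite{SP08}.
\end{enumerate}

Theorem~\ref{thm:K3} comes from a descent criterion and from non-symplectic automorphisms of K3 surfaces found in \cite{Ko92,Og93}.

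\subsection{Organization of the paper}
Section~\ref{sec:theta} proves the non-vanishing theorem. Section~\ref{sec:cycles} shows that primitive Hodge classes are detected at the boundary. Theorems~\ref{thm:main}, \ref{thm:sharp} and~\ref{thm:K3} are proved in Sections~\ref{sec:ext}, \ref{sec:sharp} and~\ref{sec:pic} respectively.

\subsection*{Notations and conventions}
\begin{itemize}[leftmargin=2em]
\item Quadratic spaces are non-degenerate, and $U$ is the hyperbolic plane. For $\bfx=(x_1,\dots,x_r)$ we put $Q(\bfx)=\frac12((x_i,x_j))_{i,j}$. For matrices we write $T[a]={}^taTa$.
\item $V$ is $M\otimes\QQ$ with the \emph{negated} form, so $V$ has signature $(n,2)$. We identify $\bD$ with the set of negative definite planes $z\subset V_\RR$. We put $H=\SO(V)$, and a superscript $+$ indicates elements of the identity component of $H(\RR)$.
\item For a rational isotropic subspace $E$ of a quadratic space $W$, we put $W_E=E^\perp/E$. The unipotent radical of the stabilizer of $E$ is denoted by $N_E$.
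\item $[\,\cdot\,]$ applied to a group denotes the quotient of its adelic points by its rational points.
\end{itemize}

\section{Theta lifts of Siegel cusp forms}\label{sec:theta}

\subsection{Weil representation and theta lifts}
Fix $r\geq1$. Let $G=\Mp_{2r}(\AA)$, let $G_f$ be its finite part, and let $K_f\subset G_f$ be the preimage of $\Sp_{2r}(\widehat\ZZ)$. Let $P$ be the Siegel parabolic, with unipotent radical $N_P=\{n(b)\}$ and Levi elements $m(a)$, $a\in\GL_r$.

Let $W$ be a rational quadratic space of dimension $m$. The Weil representation $\omega$ of $G$ on $\cS(W(\AA)^r)$, for the standard additive character $\psi$, commutes with the action $h\Phi=\Phi\circ h^{-1}$ of $\rO(W)(\AA)$. It satisfies
\[
\omega(n(b)m(a))\Phi(\bfx)=\psi(\tr bQ(\bfx))\,\chi_W(a)\,|\det a|^{m/2}\,\Phi(\bfx a).
\]
Here $\chi_W$ is a unitary character, of the double cover if $m$ is odd.

For $\kappa\in\frac m2+\ZZ$, let $\cA_\kappa$ be the space of cusp forms on $[G]$ attached to holomorphic Siegel cusp forms of scalar weight $\kappa$ and arbitrary level. It is a unitary admissible $G_f$-module. Put $\cT_W=\cS(W(\AA_f)^r)\otimes\overline{\cA_\kappa}$. For $\phi\in\cS(W_\RR^r)$, define a linear form on $\cT_W$ by
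\[
\theta_W(\varphi\otimes\overline F,\phi)=\int_{[G]}\sum_{\bfx\in W^r}\omega(g)(\phi\otimes\varphi)(\bfx)\,\overline{F(g)}\,dg .
\]
For $\xi\in\cT_W$, the function $h\mapsto\theta_W(h_f\xi,h_\infty\phi)$ on $[\rO(W)]$ is the usual theta lift.

If $E\subset W$ is isotropic, the \emph{isotropic descent} of a Schwartz function $\Phi$ is the function $\Phi_E(\bfx)=\int_{E^r}\Phi(\bfx+\mathbf y)\,d\mathbf y$ on $W_E^r$. Over $\RR$ and over $\AA_f$, this map is surjective and commutes with $\omega$. It induces a map $\cT_W\to\cT_{W_E}$, $\xi\mapsto\xi_E$. We use the following results.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T:tower} (Rallis \cite[\S I.1]{Ra84}) We have $\int_{[N_E]}\theta_W(n_f\xi,n_\infty\phi)\,dn=\theta_{W_E}(\xi_E,\phi_E)$.
\item\label{T:inf} (\cite{Pr96}) For $m>2r$, the theta lift has infinitesimal character
\[(\kappa-1,\dots,\kappa-r,\ \tfrac m2-r-1,\ \tfrac m2-r-2,\dots).\]
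\item\label{T:howe} (Howe duality \cite{Wa90,GT16}) Let $Y$ be a quadratic space over $\QQ_p$ and $\pi_p$ an irreducible representation of $\Mp_{2r}(\QQ_p)$. The coinvariants of $\cS(Y^r)\otimes\pi_p^\vee$ form an $\rO(Y)$-module of finite length. If it is non-zero, it has a unique irreducible quotient $\theta(\pi_p)$, which determines $\pi_p$; otherwise we put $\theta(\pi_p)=0$. The same holds with the two groups interchanged.
\item\label{T:cons} (Rallis, Kudla--Rallis; see \cite{SZ15}) The character $\det$ of $\rO(Y)$ is not a quotient of $\cS(Y^k)$ for $k<\dim Y$. Suppose that the Witt classes of $Y_1$ and $Y_2$ differ by the anisotropic quaternary space. If $\pi_p$ is a quotient of both $\cS(Y_1^r)$ and $\cS(Y_2^r)$, then $\dim Y_1+\dim Y_2\geq4r+4$.
\end{enumerate}

\subsection{Test functions}
A \emph{frame} of $W$ is a pair $(z,\bfu)$, where $z\subset W_\RR$ is a maximal negative definite subspace and $\bfu=(u_1,\dots,u_r)$ is a basis of an isotropic subspace of $z^\perp\otimes\CC$. Let $\|\cdot\|_z$ be the majorant defined by $z$, and put
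\[
\phi_{z,\bfu}(\bfx)=\det\bigl((x_i,u_j)\bigr)^2\exp\Bigl(-\pi\sum_i\|x_i\|_z^2\Bigr).
\]
The polynomial factor is pluriharmonic. So if $W$ has signature $(m-q,q)$, then $\phi_{z,\bfu}$ has weight $\frac m2-q+2$ under the maximal compact subgroup of $\Mp_{2r}(\RR)$.

\begin{lemma}\label{lem:definite}
Let $W$ be positive definite, $m\geq2r$ and $\kappa=\frac m2+2$. If $\theta_W(\xi,\phi_{0,\bfu})=0$ for all frames, then $\theta_W(\xi,\phi)=0$ for every $\phi$ of weight $\kappa$.
\end{lemma}
\begin{proof}
By \cite{KV78}, $\phi$ is the sum of a pluriharmonic vector of weight $\kappa$ and of vectors in the images of the raising operators. The pluriharmonic vectors of weight $\kappa$ form an irreducible $\rO(W_\RR)$-module, so they are spanned by the $\phi_{0,\bfu}$. The other terms contribute zero after integration by parts, because $\cA_\kappa$ is killed by the lowering operators.
\end{proof}

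\subsection{A Dirichlet series}
Let $F\in\cA_\kappa$. Its Fourier coefficient $F_T$ along $N_P$ vanishes unless $T>0$, and
\[
F_T(m(a)g_f)=(\det a)^\kappa e^{-2\pi\tr T[a]}\,c_T(g_f)\qquad(a\in\GL_r^+(\RR),\ g_f\in G_f).
\]
The numbers $c_T(k)$, $k\in K_f$, are the Fourier coefficients of finitely many classical cusp forms. Put $A(T)=\max_{k\in K_f}|c_T(k)|$. The identity $F_T(m(\beta)g)=F_{T[\beta]}(g)$ for $\beta\in\GL_r(\QQ)$ gives
\begin{equation}\label{eq:coef}
|c_T(m(\beta_f)k)|=|\det\beta|^{-\kappa}\,|c_{T[\beta]}(k)|.
\end{equation}
In particular $A(T)$ depends only on the $\GL_r(\ZZ)$-class $[T]$ of $T$. Let $\cB$ be the set of non-singular integral matrices modulo right multiplication by $\GL_r(\ZZ)$. We identify $\cB$ with the set of sublattices of finite index in $\ZZ^r$.

\begin{lemma}\label{lem:dirichlet}
For rational $T>0$ and $s>r/2$, the series $\sum_{\beta\in\cB}A(T[\beta])\,|\det\beta|^{-\kappa-s}$ converges.
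\end{lemma}
\begin{proof}
Choose $\epsilon>0$ with $\sigma=2(s-\epsilon)>r$. Let $\nu(S)$ be the number of $\beta\in\cB$ with $T[\beta]\in[S]$. By the Cauchy--Schwarz inequality, it suffices to prove the convergence of
\[
\Sigma_1=\sum_{[S]}A(S)^2(\det S)^{-\kappa-\epsilon}
\quad\text{and}\quad
\Sigma_2=\sum_{[S]}\nu(S)^2(\det S)^{-\sigma/2}.
\]

A cusp form is $O((\det v)^{-\kappa/2})$, where $v$ is the imaginary part of the variable. Parseval's identity therefore gives $\sum_SA(S)^2e^{-4\pi\tr Sv}\ll(\det v)^{-\kappa}$. Multiply by $(\det v)^{\kappa+\epsilon}$ and integrate over $\{v>0:\det v\leq1\}/\GL_r(\ZZ)$ with respect to the invariant measure $d^*v$. The right side has finite integral, since $\SL_r(\ZZ)$ has finite covolume. The groups $\rO(S,\ZZ)$ have bounded order, so unfolding the left side gives
\[
\sum_{[S]}A(S)^2(\det S)^{-\kappa-\epsilon}\int_{\det v\leq\det S}e^{-4\pi\tr v}(\det v)^{\kappa+\epsilon}\,d^*v<\infty .
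\]
The matrices with $A(S)\neq0$ have bounded denominators, so their determinants are bounded away from zero. Hence $\Sigma_1<\infty$.

Up to a constant, $\Sigma_2$ is the sum of $[\ZZ^r:L]^{-\sigma}$ over all pairs $L,L'\in\cB$ that are isometric for $T$. In such a pair $L'=\gamma L$ for some $\gamma\in\rO(T,\QQ)$, and then $L\subset L_\gamma:=\ZZ^r\cap\gamma^{-1}\ZZ^r$. Therefore
\[
\Sigma_2\ll\prod_{i=0}^{r-1}\zeta(\sigma-i)\sum_{\gamma\in\rO(T,\QQ)}[\ZZ^r:L_\gamma]^{-\sigma}.
\]
The graph of $\gamma$ is a maximal isotropic subspace for $T\oplus(-T)$. Its lattice of integral points has covolume proportional to $[\ZZ^r:L_\gamma]$ for the majorant $T\oplus T$. So the last sum is a Siegel Eisenstein series of the split group $\rO(r,r)$. The modulus character of the Siegel parabolic of this group is $|\det|^{r-1}$, and the series converges for $\sigma>r-1$ by Godement's criterion.
\end{proof}

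\subsection{Non-vanishing of theta lifts}

\begin{theorem}\label{thm:nonvanish}
Let $W$ have signature $(m-q,q)$ with $q\leq2$ and $m\geq3r+3$, and let $\kappa=\frac m2-q+2$. For every non-zero $F\in\cA_\kappa$, there are $\varphi\in\cS(W(\AA_f)^r)$ and a frame $(z,\bfu)$ with $\theta_W(\varphi\otimes\overline F,\phi_{z,\bfu})\neq0$.
\end{theorem}
\begin{proof}
Choose $T$ with $c_T(1)\neq0$. By the Hasse--Minkowski theorem, there is $\bfx_0\in W^r$ with $Q(\bfx_0)=T$. Let $W_0$ be its span and $W_1=W_0^\perp$, so that $\dim W_1\geq2r+3$. Take $z\subset W_{1,\RR}$ and $u_j=w_j+iw'_j$, where $(w_j)$ is an orthonormal basis of $W_{0,\RR}$ and $(w'_j)$ is an orthonormal family in $W_{1,\RR}\cap z^\perp$. Let
\[
\Phi=\phi_{z,\bfu}\otimes\varphi,\qquad \varphi=\varphi_0\otimes\varphi_1,\qquad \varphi_i\in\cS(W_i(\AA_f)^r).
\]
Let $Z$ be the average of $\theta_W(h_f\varphi\otimes\overline F,h_\infty\phi_{z,\bfu})$ over $h\in[\SO(W_1)]$. Since $h_\infty\phi_{z,\bfu}=\phi_{h_\infty z,h_\infty\bfu}$, it suffices to find $\varphi$ with $Z\neq0$.

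\smallskip\noindent\textbf{Step 1: unfolding.}
As $\dim W_1>2r+2$, the Siegel--Weil formula \cite[Th\'eor\`eme~5]{We65} applies. It says that the average over $[\SO(W_1)]$ of the theta series of $\Phi_1\in\cS(W_1(\AA)^r)$ is the absolutely convergent series $\sum_{\gamma\in P(\QQ)\backslash\Sp_{2r}(\QQ)}\omega(\gamma g)\Phi_1(0)$. Our $\Phi$ is a finite sum of products $\Phi_0\otimes\Phi_1$, and $F$ decreases rapidly. Hence
\begin{align*}
Z&=\int_{P(\QQ)\backslash G}\Bigl(\sum_{\bfx\in W_0^r}\omega(g)\Phi(\bfx)\Bigr)\overline{F(g)}\,dg\\
&=\int_{N_P(\AA)\backslash G}\omega(g)\Phi(\bfx_0)\,\overline{F_T(g)}\,dg .
\end{align*}
For the second equality, integrate first over $[N_P]$. Only the bases $\bfx$ of $W_0$ survive, and they form one free $\GL_r(\QQ)$-orbit. This is legitimate once the last integral is known to converge absolutely.

By the Iwasawa decomposition, that integral is a positive multiple of $Z_\infty Z_f$. Here $s=\frac m2-r-1$ and
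\begin{align*}
Z_\infty&=\int_{\GL_r^+(\RR)}\det(2T[a])\,(\det a)^{s+\kappa}\,e^{-4\pi\tr T[a]}\,da,\\
Z_f&=\int_{\GL_r(\AA_f)}\int_{K_f}\chi_W(a)|\det a|^{s}\,\omega(k)\varphi_0(\bfx_0a)\,\omega(k)\varphi_1(0)\,\overline{c_T(m(a)k)}\,dk\,da .
\end{align*}
The integral $Z_\infty$ is finite and positive. The integrand of $Z_f$ is supported on $a\in d^{-1}\Mat_r(\widehat\ZZ)$ for some integer $d$, and $s\geq\frac{r+1}2$. So $Z_f$ converges absolutely by \eqref{eq:coef} and Lemma~\ref{lem:dirichlet}, applied to $d^{-2}T$.

\smallskip\noindent\textbf{Step 2: the choice of $\varphi_1$.}
Suppose $\varphi_0$ is given. Since $\dim W_1\geq2r+3$, we can write $W_1(\AA_f)=W'\oplus U(\AA_f)^{\oplus r}$. A partial Fourier transform identifies the Weil representation of the second summand with $\cS(\Mat_{r\times2r}(\AA_f))$, on which $\Sp_{2r}(\AA_f)$ acts by right translation. Evaluation at $0$ becomes integration over the matrices $(0,*)$.

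Fix a Schwartz function $\varphi'$ on $(W')^r$ with $\varphi'(0)=1$. Let $K'\subset K_f$ be a lift of a principal congruence subgroup, of level $N$, that fixes $\varphi'$, $\varphi_0$ and $F$. Let $\varphi_1$ be the product of $\varphi'$ and the characteristic function of $(0,1_r)+N\Mat_{r\times2r}(\widehat\ZZ)$. Then $g\mapsto\omega(g)\varphi_1(0)$ is right $K'$-invariant, supported on $P(\AA_f)K'$, and non-zero at $1$. Thus $Z_f$ is a non-zero multiple of
\begin{equation}\label{eq:Zf}
\int_{\GL_r(\AA_f)}\chi_W(a)\,|\det a|^s\,\varphi_0(\bfx_0a)\,\overline{c_T(m(a))}\,da .
\end{equation}

\smallskip\noindent\textbf{Step 3: the choice of $\varphi_0$.}
Let $\varphi_0$ be the characteristic function of $\bfx_0(1+l!\Mat_r(\widehat\ZZ))$. The domain of integration in \eqref{eq:Zf} is then a union of cosets of the principal congruence subgroup of level $l!$ in $\GL_r(\widehat\ZZ)$. There is one coset for each $\beta\in\cB$ with determinant prime to $l!$, and it lies in $\beta\GL_r(\widehat\ZZ)$. Give each coset volume one. For large $l$, the trivial coset contributes $\overline{c_T(1)}$. By \eqref{eq:coef}, the others contribute at most
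\[
\sum_{\beta\in\cB,\ |\det\beta|>l}A(T[\beta])\,|\det\beta|^{-\kappa-s}
\]
in absolute value. This tends to $0$ as $l\to\infty$ by Lemma~\ref{lem:dirichlet}. Hence $Z\neq0$ for large $l$.
\end{proof}

\section{Special cycles on orthogonal Shimura varieties}\label{sec:cycles}

\subsection{Cohomology in low degree}
Every congruence subgroup contains a normal subgroup $\Gamma_K=H(\QQ)^+\cap K$, with $K\subset H(\AA_f)$ neat, compact and open. The rational cohomology groups of $X$ and $\oX$ are the invariant parts of those at level $\Gamma_K$. To prove Theorem~\ref{thm:main} we may therefore assume that $\Gamma=\Gamma_K$, and we may shrink $K$. We do so in this section and the next.

The boundary of $\oX$ has dimension at most one. For $k<n-1$, restriction therefore identifies $\IH^k(\oX)$ with $\rH^k(X)$. This pure Hodge structure is computed by square-integrable harmonic forms (see \cite{BLMM17}). The hard Lefschetz theorem for $\overline\lambda$ gives a decomposition of rational Hodge structures
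\begin{equation}\label{eq:lefschetz}
\rH^k(X)=\rH^k_{\rm prim}(X)\oplus\lambda\cdot\rH^{k-2}(X)\qquad(k<n-1).
\end{equation}

\subsection{The Kudla--Millson lift}
From now on $n\geq3r+2$ and $\kappa=\frac n2+1$. For each of $V$, $V_I$ and $V_J$, where $I$ is an isotropic line and $J$ an isotropic plane, the functions $\phi_{z,\bfu}$ have weight $\kappa$.

Kudla and Millson \cite{KM90} constructed a closed, $H(\RR)^+$-equivariant $2r$-form $\phi_{\rm KM}$ on $\bD$ with values in the vectors of weight $\kappa$ in $\cS(V_\RR^r)$. At a point $z$, the tangent space is $\Hom(z,z^\perp)$. In orthonormal coordinates, $\phi_{\rm KM}(z)$ is a non-zero multiple of
\[
\bigwedge_{i=1}^r\bigwedge_{\mu=1}^2\Bigl(\sum_{\alpha=1}^n\Bigl(x_{\alpha i}-\frac1{2\pi}\frac{\partial}{\partial x_{\alpha i}}\Bigr)\omega_{\alpha\mu}\Bigr)\exp\Bigl(-\pi\sum_i\|x_i\|_z^2\Bigr),
\]
where the $\omega_{\alpha\mu}$ are the matrix entries on $\Hom(z,z^\perp)$. For $\xi\in\cT_V$ fixed by $K$, we obtain a closed $2r$-form $\Omega_\xi=\theta_V(\xi,\phi_{\rm KM})$ on $X$.

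For a frame $(z,\bfu)$, let $\bX_{z,\bfu}$ be a generator of $\bigwedge^{2r}\Hom(z,\langle\bfu\rangle)$. Evaluate the formula above on $\bX_{z,\bfu}$. Since $(u_j,u_l)=0$, only derivatives of the Gaussian contribute, and we get
\begin{equation}\label{eq:KM}
\phi_{\rm KM}(\bX_{z,\bfu})=c\,\phi_{z,\bfu},\qquad c\neq0 .
\end{equation}

For $T\geq0$ and $K$-invariant $\varphi\in\cS(V(\AA_f)^r)$, let $Z(T,\varphi)$ be the special cycle on $X$. It is the sum of the images of $\{z:z\perp\bfx\}$, with weights $\varphi(\bfx)$, over the $\Gamma$-orbits of tuples $\bfx\in V^r$ with $Q(\bfx)=T$ that span a positive definite subspace. We use two theorems.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S:KM} (\cite{KM90}) The class in $\rH^{2r}(X,\CC)$ of $\sum_{\bfx}\omega(g)(\phi_{\rm KM}\otimes\varphi)(\bfx)$ is a holomorphic automorphic form of weight $\kappa$ in $g$. Its $T$-th coefficient at $g_f$ is $(-\lambda)^{r-\operatorname{rank}T}[Z(T,\omega(g_f)\varphi)]$. In particular $[\Omega_\xi]\in\Hdg^r(X)\otimes\CC$.
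\item\label{S:BLMM} (\cite{BLMM17}; Theorem~1.8 of the arXiv version) If $r<\frac{n+1}3$, then $\Hdg^r(X)$ is spanned by classes of special cycles.
\end{enumerate}

Since we may shrink $K$, it does not matter whether \ref{S:BLMM} is read with weighted or with connected cycles. Indeed, choose $K$ to have the same spinor norms as the stabilizer of $\bfx$ in $K$. Then $V^r\cap K\bfx$ is a single $\Gamma_K$-orbit, by strong approximation for the spin group of $\bfx^\perp$.

\begin{proposition}\label{prop:span}
Every primitive class in $\Hdg^r(X)$ is, after shrinking $K$, the primitive part of $[\Omega_\xi]$ for some $\xi\in\cT_V$.
\end{proposition}
\begin{proof}
By \ref{S:BLMM}, it suffices to treat the primitive part of $[Z(T,\varphi)]$ for $T>0$. Project the form in \ref{S:KM} to $\rH^{2r}_{\rm prim}(X,\CC)$. All singular coefficients of the projection vanish, so it is a cusp form (cf.~\cite{BZ26}). Write it as $\sum_i\alpha_i\otimes F_i$ with $F_i\in\cA_\kappa$ orthonormal. Then $\alpha_i$ is the primitive part of $[\Omega_{\varphi\otimes\overline F_i}]$, and the primitive part of $[Z(T,\varphi)]$ lies in the span of the $\alpha_i$.
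\end{proof}

\subsection{Restriction to the boundary}
For an isotropic line $I\subset V$, let $\Gamma^I$ be its stabilizer in $\Gamma$. For an isotropic plane $J\subset V$, let $\Gamma^J=\Gamma\cap N_J(\QQ)$.

\begin{definition}
A cohomology class on $X$ is \emph{trivial at $E$} if its pullback to $\Gamma^E\backslash\bD$ vanishes.
\end{definition}

If $I\subset J$, then $\Gamma^J\subset\Gamma^I$, so triviality at $I$ implies triviality at $J$. By neatness, $\Gamma^I$ fixes a generator $e$ of $I$, and pairing with $e$ trivializes the Hodge bundle on $\Gamma^I\backslash\bD$. Thus every class divisible by $\lambda$ is trivial at every $E$.

For $j\in\{1,2\}$, let $\cK_j\subset\cT_V$ be the subspace of all $\xi$ such that
\[
\theta_{V_E}\bigl((h\xi)_E,\phi_{z,\bfu}\bigr)=0
\]
for all $h\in H(\AA_f)$, all isotropic $E\subset V$ of dimension $j$, and all frames $(z,\bfu)$ of $V_E$. It is stable under $H(\AA_f)$.

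\begin{proposition}\label{prop:boundary}
If $[\Omega_\xi]$ is trivial at every isotropic subspace of dimension $j$, then $\xi\in\cK_j$.
\end{proposition}
\begin{proof}
We first reduce to $h=1$. Choose a rational hyperbolic pair $e,e'$ with $e\in E$. Consider the elements $t\in H(\AA_f)$ that scale $e$ and $e'$ and fix their orthogonal complement. They realize all spinor norms. By strong approximation for the spin group, every $h$ can thus be written as $t\gamma k$, with $\gamma\in H(\QQ)$ and $k\in K$. Then $(h\xi)_E$ is a multiple of $(\gamma\xi)_E$. The condition for $(\gamma\xi)_E$ is the condition for $\xi_{\gamma^{-1}E}$, transported by $\gamma$.

Let $\Omega_{\xi,E}$ be the average of $n^*\Omega_\xi$ over $n\in(\Gamma\cap N_E)\backslash N_E(\RR)$. By \ref{T:tower},
\begin{equation}\label{eq:average}
\Omega_{\xi,E}=\theta_{V_E}\bigl(\xi_E,(\phi_{\rm KM})_E\bigr).
\end{equation}
For $z\in\bD$, let $V_{E,z}$ be the orthogonal complement of $E_\RR$ in $E_\RR^\perp$ for the majorant of $z$. We identify it with $V_{E,\RR}$ and put $z_E=z\cap V_{E,z}$. Call a frame $(z,\bfu)$ of $V$ \emph{adapted} if $\bfu$ lies in $V_{E,z}\otimes\CC$. In that case $(\phi_{z,\bfu})_E$ is a positive multiple of $\phi_{z_E,\bfu}$, and every frame of $V_E$ arises in this way. By \eqref{eq:KM}, for adapted frames,
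\begin{equation}\label{eq:adapted}
\Omega_{\xi,E}(\bX_{z,\bfu})=c\,\theta_{V_E}(\xi_E,\phi_{z_E,\bfu}),\qquad c\neq0 .
\end{equation}

\smallskip\noindent\textbf{Case 1: $E=J$ is a plane.}
Averaging a $\Gamma^J$-invariant primitive of $\Omega_\xi$ gives $\Omega_{\xi,J}=d\beta$, with $\beta$ invariant under $N_J(\RR)$. Pull this equation back to $N_J(\RR)$ by the orbit map of $z$. It becomes an equation between left-invariant forms.

Identify the Lie algebra of $H$ with $\bigwedge^2V$. For an adapted frame, $\langle\bfu\rangle\wedge J$ lies in the complexified Lie algebra of $N_J$. It is abelian, because $[u\wedge e,u'\wedge e']=\pm(u,u')\,e\wedge e'$ for $e,e'\in J$. It maps isomorphically onto $\Hom(z,\langle\bfu\rangle)$, because $J_\RR$ pairs perfectly with $z$. The differential of a left-invariant form vanishes on an abelian subalgebra. So \eqref{eq:adapted} is zero.

\smallskip\noindent\textbf{Case 2: $E=I$ is a line.}
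The hypothesis implies that $[\Omega_\xi]$ is also trivial at every plane. By Case 1 and Lemma~\ref{lem:definite},
\begin{equation}\label{eq:planes}
\theta_{V_J}(\xi_J,\phi)=0\quad\text{for all planes $J$ and all $\phi$ of weight $\kappa$.}
\end{equation}

Realize $\bD$ as the tube domain of points $x+iy\in V_{I,\CC}$, with $y$ in one component of the negative cone. Then $N_I(\RR)$ acts by translations in $x$. The group $\Gamma^I$ acts by affine maps, whose linear parts form a torsion-free arithmetic subgroup $\Gamma'$ of $\SO(V_I)$. The coefficients of $\Omega_{\xi,I}$ depend only on $y$. Take the part of $\Omega_{\xi,I}$ of degree $r$ in $dx$, and restrict it to the hyperbolic space $\mathbf H=\{(y,y)=-1\}$. The result is an $r$-form $\eta$ on $\Gamma'\backslash\mathbf H$ with values in the local system $\bigwedge^rV_{I,\CC}^*$. Applying the same operations to a $\Gamma^I$-invariant primitive of $\Omega_\xi$ shows that $\eta$ is exact.

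Lift $\eta$ to the identity component of $\SO(V_{I,\RR})$. By \eqref{eq:average}, its components are functions $h\mapsto\theta_{V_I}(\xi_I,h\phi')$, with $\phi'$ of weight $\kappa$. By \ref{T:inf}, they have infinitesimal character
\[
(\tfrac n2,\dots,\tfrac n2-r+1,\ \tfrac n2-r-1,\ \tfrac n2-r-2,\dots).
\]
This is the infinitesimal character of $\bigwedge^rV_{I,\CC}$, so $\eta$ is harmonic by Kuga's lemma. The isotropic lines of $V_I$ are the quotients $J/I$, so $\eta$ is cuspidal by \ref{T:tower} and \eqref{eq:planes}. Cuspidal harmonic forms inject into cohomology \cite[\S5]{Bo81}. Hence $\eta=0$.

Finally, let $(\RR y,\bfu)$ be a frame of $V_I$ with $y\in\mathbf H$, and let $z$ be the point $iy$. Then $\Hom(z,\langle\bfu\rangle)$ is spanned by the $r$ directions $u_j$ in $x$ and the $r$ directions $u_j$ in $y$. The latter are tangent to $\mathbf H$. So \eqref{eq:adapted} is a component of $\eta$ at $y$, and it vanishes.
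\end{proof}

\subsection{Injectivity of the restriction}

\begin{theorem}\label{thm:inj}
Let $j\in\{1,2\}$, $r\geq1$ and $n\geq3r+1+2j$. A primitive class in $\Hdg^r(X)$ that is trivial at every isotropic subspace of dimension $j$ is zero.
\end{theorem}
\begin{proof}
Put
\[
\cP=\varinjlim_K\rH^{2r}_{\rm prim}\bigl(H(\QQ)^+\backslash\bD\times H(\AA_f)/K,\ \CC\bigr).
\]
This $H(\AA_f)$-module is admissible, and it is unitary for the $L^2$-product of harmonic forms. So it is semisimple. Let $\Psi(\xi)\in\cP$ be the primitive part of the class of the form $(z,h)\mapsto\Omega_{h\xi}(z)$. The map $\Psi:\cT_V\to\cP$ is $H(\AA_f)$-equivariant and $G_f$-invariant.

Classes divisible by $\lambda$ are trivial at every $E$. So $[\Omega_\xi]$ is trivial at $E$ if and only if its primitive part is. By Propositions~\ref{prop:span} and~\ref{prop:boundary}, it suffices to prove that $\cK_j\subset\ker\Psi$. Proposition~\ref{prop:boundary} also gives $\ker\Psi\subset\cK_j$.

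Write $\cA_\kappa=\bigoplus_\pi\pi\otimes\cM_\pi$, where $\pi$ runs over the irreducible representations of $G_f$ and $\cM_\pi=\Hom(\pi,\cA_\kappa)$. Put $V_p=V\otimes\QQ_p$. Irreducible representations of $\rO(V_p)$ are self-dual. So an isomorphism $\theta(\pi_p)\cong\theta(\pi'_p)\otimes\det$ of non-zero modules would make $\det$ a quotient of $\cS(V_p^{2r})$, contrary to \ref{T:cons}. By Clifford theory, a non-zero $\theta(\pi_p)$ therefore remains irreducible under $H(\QQ_p)$, and its restriction still determines $\pi_p$. It is also the largest $H(\QQ_p)$-semisimple quotient of the module in \ref{T:howe}, because $H(\QQ_p)$ is normal of finite index in $\rO(V_p)$.

Since $\cP$ is semisimple under each $H(\QQ_p)$, the map $\Psi$ factors through
\[
\cT_V/R=\bigoplus_\pi\theta(\pi)\otimes\overline{\cM_\pi},\qquad\theta(\pi)={\bigotimes_p}'\theta(\pi_p),
\]
where $R$ is the kernel of the natural surjection. The non-zero $\theta(\pi)$ are irreducible, pairwise non-isomorphic $H(\AA_f)$-modules, and $R\subset\ker\Psi\subset\cK_j$.

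Suppose that $\cK_j\neq R$. By Schur's lemma, $\cK_j/R$ contains $\theta(\pi)\otimes\overline\iota$ for some $\pi$ and some non-zero $\iota\in\cM_\pi$. Thus $\cK_j$ contains $\varphi\otimes\overline F$ for all $\varphi$ and all $F\in\iota(\pi)$. Choose an isotropic $E\subset V$ of dimension $j$, which exists since $n\geq5$. As $\varphi\mapsto\varphi_E$ is surjective, $\theta_{V_E}(\varphi'\otimes\overline F,\phi_{z,\bfu})$ vanishes for all $\varphi'$ and all frames. But $\dim V_E=n+2-2j\geq3r+3$, so this contradicts Theorem~\ref{thm:nonvanish}. Hence $\cK_j=R\subset\ker\Psi$.
\end{proof}

\section{Extending Hodge classes to the Baily--Borel compactification}\label{sec:ext}

We say that a class on $X$ \emph{extends} if it is the restriction of a class on $\oX$. Cohomology has rational coefficients in this section.

\subsection{The two obstructions}

\begin{lemma}\label{lem:line}
A class of positive degree that extends is trivial at every isotropic line.
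\end{lemma}
\begin{proof}
In the tube domain attached to $I$, the maps $x+iy\mapsto x+ity$, $t\geq1$, commute with $\Gamma^I$. As $t\to\infty$, they move the image of any compact set into any given neighbourhood of the cusp in $\oX$. The cusp has a contractible neighbourhood. So every cycle of positive dimension on $\Gamma^I\backslash\bD$ becomes homologous to zero in $\oX$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $\alpha\in\rH^k(X)$ with $0<k<n-3$. If $\lambda\alpha$ extends, then $\alpha$ is trivial at every isotropic plane.
\end{lemma}
\begin{proof}
Let $f:\widetilde X\to\oX$ be a smooth projective toroidal compactification with simple normal crossing boundary \cite{AMRT}. By the decomposition theorem \cite{BBD82}, the intersection complex of $\oX$ is a direct summand of $Rf_*\QQ$. This gives an $\rH^*(\oX)$-linear map $\sigma:\IH^*(\oX)\to\rH^*(\widetilde X)$ that is compatible with restriction to $X$. In particular $\sigma(1)=1$.

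Let $\beta\in\rH^{k+2}(\oX)$ restrict to $\lambda\alpha$. As $k+2<n-1$, we may view $\alpha$ in $\IH^k(\oX)$, and $\beta\cdot1=\overline\lambda\cdot\alpha$ in $\IH^{k+2}(\oX)$. So $\widetilde\alpha=\sigma(\alpha)$ restricts to $\alpha$ on $X$ and satisfies
\begin{equation}\label{eq:toroidal}
f^*\beta=f^*\overline\lambda\cdot\widetilde\alpha .
\end{equation}

Let $J$ be an isotropic plane, and let $C$ be the normalization of the corresponding closed boundary curve. Let $\Delta\subset\widetilde X$ be the boundary divisor dominating that curve, and let $B$ be a general fibre of $\Delta\to C$. The class $f^*\beta$ vanishes on $\Delta$, because $k+2>2$. The class $f^*\overline\lambda|_\Delta$ is a positive multiple of $[B]$. Hence \eqref{eq:toroidal} gives
\[
\int_B\widetilde\alpha\cdot b=0\qquad\text{for all }b\in\rH^*(\Delta).
\]
By \cite[4.1.1 and 4.2.6]{De71}, the image of $\rH^*(\Delta)$ in $\rH^*(B)$ is the space of invariants of a semisimple monodromy action. So the intersection pairing is non-degenerate on this image, and $\widetilde\alpha|_B=0$.

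The normal circle bundle of $\Delta$ over $B$ is the nilmanifold $\Gamma^J\backslash N_J(\RR)$. Its map to $X$ induces the inclusion $\Gamma^J\subset\Gamma$ on fundamental groups. The restriction of $\alpha$ to it is the pullback of $\widetilde\alpha|_B=0$. Since the nilmanifold, $\Gamma^J\backslash\bD$ and $X$ are aspherical, $\alpha$ is trivial at $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The class $\lambda$ extends. The class $\overline\lambda^2$ vanishes on the one-dimensional boundary, so $\lambda^2$ comes from $\rH^4_c(X)$. Every class divisible by $\lambda^2$ therefore comes from $\rH^*_c(X)$, and so it extends. This proves the inclusion $\supset$.

Conversely, let $\alpha\in\Hdg^r(X)^{\BB}$. By Lemma~\ref{lem:line}, $\alpha$ is trivial at every isotropic line, and hence so is its primitive part. As $n\geq3r+3$, Theorem~\ref{thm:inj} with $j=1$ shows that the primitive part is zero. This settles the case $r=1$.

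For $r\geq2$, by \eqref{eq:lefschetz} we can now write $\alpha=\lambda\alpha_{r-1}+\lambda^2\alpha'$, with $\alpha_{r-1}\in\Hdg^{r-1}(X)$ primitive and $\alpha'\in\Hdg^{r-2}(X)$. Both $\alpha$ and $\lambda^2\alpha'$ extend, so $\lambda\alpha_{r-1}$ extends. By Lemma~\ref{lem:plane}, $\alpha_{r-1}$ is trivial at every isotropic plane. As $n\geq3(r-1)+5$, Theorem~\ref{thm:inj} with $j=2$ gives $\alpha_{r-1}=0$. \qed

\section{Optimality of the bound}\label{sec:sharp}

\subsection{Arthur packets}
Let $\nu_a$ be the $a$-dimensional irreducible representation of $\SL_2(\CC)$. Let $d\geq4$ be even, and let $k>d/2$ be an integer. We use the following facts about the split group $\Sp_{2d}$.

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A:AMF} (\cite[Thm.~1.5.2]{Ar13}) A discrete automorphic representation has a global parameter $\Upsilon$, determined by its Satake parameters, and its local components lie in the packets $\Pi(\Upsilon_v)$. Each member of $\Pi(\Upsilon_v)$ carries a character of the local component group. A restricted tensor product of members is discrete automorphic if the product of these characters, on the global component group, is Arthur's character $\epsilon_\Upsilon$.

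\item\label{A:real} (\cite{AMR18}) Let $\tau_\infty$ be the discrete series of weight $2k$ of $\mathrm{PGL}_2(\RR)$. The packet of $(\tau_\infty\boxtimes\nu_d)\oplus1$ is an Adams--Johnson packet. It contains the holomorphic discrete series of scalar weight $k+d/2$.

\item\label{A:padic} (M\oe glin \cite{Mo09}; see also \cite{Xu17}) Let $\chi$ be a non-trivial quadratic character of $\QQ_p^\times$. Consider the following representations of $W_{\QQ_p}\times\SL_2(\CC)\times\SL_2(\CC)$:
\begin{align*}
\Upsilon_\chi&=(\chi\boxtimes\nu_2\boxtimes\nu_d)\oplus1,\\
\Upsilon'_\chi&=(\chi\boxtimes\nu_1\boxtimes\nu_{d+1})\oplus(\chi\boxtimes\nu_1\boxtimes\nu_{d-1})\oplus1 .
\end{align*}
The parameter $\Upsilon'_\chi$ is elementary, and its packet has four members. The parameter $\Upsilon_\chi$ has discrete diagonal restriction and component group $\ZZ/2\ZZ$. Both characters of this group occur in $\Pi(\Upsilon_\chi)$. The representations attached to one of them are two members of $\Pi(\Upsilon'_\chi)$, namely the terms with $l=0$ in M\oe glin's construction.
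\end{enumerate}

\begin{lemma}\label{lem:packet}
Every member of $\Pi(\Upsilon'_\chi)$ is a quotient of $\cS(Y^d)$ for some $d$-dimensional quadratic space $Y$ over $\QQ_p$.
\end{lemma}
\begin{proof}
There are two $d$-dimensional spaces $Y$ with discriminant character $\chi$. Fix one, and let $\varepsilon\in\{1,\det\}$. Choose a positive definite rational space $W$ with $W\otimes\QQ_p\cong Y$. Let $\delta$ be the character of $[\rO(W)]$ that is $\det$ at two finite places and trivial elsewhere, the places being chosen so that $\delta_p=\varepsilon$.

Consider the theta lift of $\delta$ to $\Sp_{2d}$. For a basis $\bfx$ of $W$, its Fourier coefficient of index $Q(\bfx)$ at the identity is $\int_{\rO(W)(\AA)}\Phi(h^{-1}\bfx)\delta(h)\,dh$. This is non-zero for suitable $\Phi$. All singular Fourier coefficients vanish, since $\delta$ is non-trivial on the adelic stabilizer of a linearly dependent tuple. So the lift is non-zero and cuspidal. By \ref{T:howe}, its component at $p$ is $\theta_Y(\varepsilon)$.

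At almost all primes, its component is the spherical constituent of the representation induced from the character $\chi_W|\det|^{-1/2}$ of the Siegel parabolic. Its parameter is thus $(\chi_W\boxtimes\nu_{d+1})\boxplus(\chi_W\boxtimes\nu_{d-1})\boxplus1$. By \ref{A:AMF}, $\theta_Y(\varepsilon)\in\Pi(\Upsilon'_\chi)$. The four representations $\theta_Y(\varepsilon)$ are distinct by \ref{T:howe} and \ref{T:cons}. So they exhaust the packet.
\end{proof}

\subsection{Cusp forms with a small local component}

\begin{proposition}\label{prop:ikeda}
Let $r\geq1$ and $\kappa=\frac{3r}2+2$. There are a prime $p$, an $r$-dimensional quadratic space $Y$ over $\QQ_p$, and an irreducible $\pi\subset\cA_\kappa$ such that $\pi_p$ is a quotient of $\cS(Y^r)$.
\end{proposition}
\begin{proof}
Put $k=r+2$. Let $(*_d)$ be the same assertion for degree $d$, weight $k+d/2$ and $\dim Y=d$. We need $(*_r)$.

\smallskip\noindent\textbf{Step 1.}
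Let $d$ be the least even integer with $d\geq\max(r,4)$, so that $k>d/2$. We prove $(*_d)$. For large distinct primes $p$ and $q$, there is a newform of weight $2k$ for $\Gamma_0(pq)$. Twist it by a quadratic character ramified at $p$ and $q$. This gives a cuspidal representation $\tau$ of $\mathrm{PGL}_2(\AA)$ whose components at $p$ and $q$ are twists of the Steinberg representation by non-trivial quadratic characters.

Let $\Upsilon=(\tau\boxtimes\nu_d)\boxplus1$. Its localizations at $p$ and $q$ have the form $\Upsilon_\chi$. Its component group $\ZZ/2\ZZ$ maps isomorphically onto the local one at $q$. Choose members of the local packets as follows:
\begin{itemize}[leftmargin=2em]
\item at $\infty$, the holomorphic discrete series of \ref{A:real};
\item at $p$, a member of $\Pi(\Upsilon_\chi)\cap\Pi(\Upsilon'_\chi)$;
\item at primes other than $p$ and $q$, any members, unramified almost everywhere;
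\item at $q$, a member for which the product of all the characters is $\epsilon_\Upsilon$.
\end{itemize}
The choices at $p$ and $q$ are possible by \ref{A:padic}. The resulting representation is discrete automorphic by \ref{A:AMF}. It is cuspidal, since its archimedean component is tempered \cite{Wal84}. Now Lemma~\ref{lem:packet} gives $(*_d)$.

\smallskip\noindent\textbf{Step 2.}
We show that $(*_{d+1})$ implies $(*_d)$ for every $d\geq1$. Let $\pi'$ and $Y'$ be given by $(*_{d+1})$. Choose $t>0$ such that some form in $\pi'$ has a non-zero Fourier--Jacobi coefficient of index $t$. Let $\omega_t$ be the Weil representation of index $t$ of the Jacobi group $\Mp_{2d}\ltimes\mathrm{Heis}$. The theta decomposition of Jacobi cusp forms (see \cite{Ik94}) gives a non-zero $\Mp_{2d}(\AA_f)$-equivariant map
\[
(\pi'\otimes\overline{\omega}_{t,f})_{\mathrm{Heis}(\AA_f)}\longrightarrow\cA_{k+d/2}.
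\]
Let $\pi$ be an irreducible summand of the image. Then $\pi_p$ is a quotient of
\begin{equation}\label{eq:FJ}
\bigl(\cS((Y')^{d+1})\otimes\overline\omega_{t,p}\bigr)_{\mathrm{Heis}(\QQ_p)} .
\end{equation}

Taking coinvariants under the centre of $\mathrm{Heis}$ restricts the last vector $x$ to the quadric $Q(x)=t$. The Jacobi group then acts fibrewise over this quadric. The fibre over $x$ is $\omega_{t,p}\otimes\cS((x^\perp)^d)$, with $\mathrm{Heis}$ acting on the first factor only. Local sections of the orbit map of $\rO(Y')$ trivialize this family. Hence \eqref{eq:FJ} is a direct sum of copies of $\cS(Y^d)$, where $Y=x^\perp$. So $\pi_p$ is a quotient of $\cS(Y^d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $n=3r+2$, and take $\kappa=\frac n2+1$, $p$, $Y$ and $\pi$ as in Proposition~\ref{prop:ikeda}. Let $Y^\circ$ be the anisotropic quaternary space over $\QQ_p$. By weak approximation applied to a diagonal form, there is a rational space $V$ of signature $(n,2)$ with
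\[
V\otimes\QQ_p\cong Y\oplus Y^\circ\oplus U^{\oplus r}.
\]
Let $M$ be any even lattice in $V$, with the form negated.

As $\dim V=3r+4$, Theorem~\ref{thm:nonvanish} and \eqref{eq:KM} give $\xi=\varphi\otimes\overline F$, with $F\in\pi$, and a frame such that $\Omega_\xi(\bX_{z,\bfu})\neq0$. Let $\Gamma=\Gamma_K$ for a neat $K$ that fixes $\xi$ and preserves $M\otimes\widehat\ZZ$.

Let $E\neq0$ be an isotropic subspace of $V$. The Witt classes of $V_E\otimes\QQ_p$ and $Y$ differ by $Y^\circ$, and $\dim V_E+\dim Y\leq4r+2$. By \ref{T:cons}, $\pi_p$ is not a quotient of $\cS((V_E\otimes\QQ_p)^r)$. So $\theta_{V_E}(\xi_E,\phi)=0$ for every $\phi$, and $\Omega_\xi$ is cuspidal by \ref{T:tower}. By \ref{T:inf}, its components have the infinitesimal character of the trivial representation, so it is harmonic. The class of a cuspidal harmonic form comes from $\rH^{2r}_c(X,\CC)$ \cite[\S5]{Bo81}. Together with \ref{S:KM}, this gives $[\Omega_\xi]\in\Hdg^r(X)^{\BB}\otimes\CC$.

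It remains to show that $[\Omega_\xi]$ is not divisible by $\lambda$. Suppose that it is. Since $2r<n-1$, uniqueness of square-integrable harmonic representatives shows that $\Omega_\xi$ is the wedge product of the K\"ahler form with another form. On $\Hom(z,z^\perp)$, the K\"ahler form is the tensor product of an area form on $z^*$ and the bilinear form on $z^\perp$. It therefore vanishes on $\Hom(z,\langle\bfu\rangle)$. This gives $\Omega_\xi(\bX_{z,\bfu})=0$, a contradiction. \qed

\section{The generator of the Picard group}\label{sec:pic}

In this section we use the form $\langle\,,\rangle$ of signature $(2,n)$ on $M$. We view points of $\bD$ as isotropic lines $[w]$ in $M\otimes\CC$, and we let $\cL$ be the tautological equivariant line bundle on $\bD$. Let $\Gamma$ be the stable orthogonal group of $M$, that is, the group of isometries that preserve $\bD$ and act trivially on $M^\vee/M$.

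\subsection{A descent criterion}
Let $d(M)$ be the least common multiple of $12$ and of the orders of all roots of unity $\zeta$ such that $\gamma w=\zeta w$ for some $\gamma\in\Gamma$ and $[w]\in\bD$.

\begin{proposition}\label{prop:descent}
Let $M$ be an even lattice of signature $(2,n)$, $n\geq6$, that contains $U^{\oplus2}$. Assume that $1$ and $\det$ are the only characters of $\Gamma$. Then $\Pic(\oX)=\ZZ\cdot d(M)\overline\lambda$.
\end{proposition}

By \cite[Thm.~1.7]{GHS09}, the assumption on characters holds if $M$ has a sublattice of rank $6$ with odd determinant and a sublattice of rank at least $5$ with determinant prime to $3$. This covers $\Lambda_g$ and all lattices of K3 type in the sense of \cite{HLMY}. The treatment of torsion below follows \cite{DFV,HLMY}.

\begin{proof}
Let $\Gamma'\subset\Gamma$ be a neat normal subgroup of finite index, with Baily--Borel compactification $\oX'$. The bundle $\cL$ defines a $\Gamma/\Gamma'$-equivariant line bundle on $\oX'$. Near a point of the boundary component attached to an isotropic subspace $E$, it is generated by the section $w$ normalized by $\langle w,e\rangle=1$, for any non-zero $e\in E$.

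An element of the stabilizer of such a point lifts to some $\gamma\in\Gamma$ preserving $E$. If $E$ is a line, $\gamma$ acts on it by $\pm1$. If $E$ is a plane, $\gamma$ acts on it by an element of $\SL_2(\ZZ)$ fixing a point of the upper half plane. In both cases $\gamma$ acts on the fibre by one of its eigenvalues on $E$, which is a twelfth root of unity. So all stabilizers, in the interior and at the boundary, act trivially on the fibres of $\cL^{d(M)}$. By Kempf's descent lemma, $\cL^{d(M)}$ descends to a line bundle on $\oX$.

Conversely, let $\cM\in\Pic(\oX)$. By Theorem~\ref{thm:main}, or by \cite{HLMY} if $M=\Lambda_g$, its rational class is $c\overline\lambda$ for some $c\in\QQ$. The closed boundary curve attached to an isotropic plane in $U^{\oplus2}$ is normalized by the compact modular curve of $\SL_2(\ZZ)$. On that curve $\overline\lambda$ has degree $1/12$. Hence $c\in12\ZZ$.

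The pullback of $\cM$ to $\bD$ thus differs from $\cL^c$ by a $\Gamma$-equivariant line bundle of finite order. As $\bD$ is simply connected, this bundle is given by a character of $\Gamma$. The reflection in a vector of square $-2$ lies in $\Gamma$ and has determinant $-1$. At a point of its mirror, it acts trivially on the fibres of both $\cM$ and $\cL$. So the character is trivial, and $\cM$ pulls back to $\cL^c$. Stabilizers act trivially on the fibres of this pullback, so $d(M)$ divides $c$. Finally, $\cM$ agrees with the descent of $\cL^c$ on $X$, hence on the normal variety $\oX$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K3}}
We must compute $d_g=d(\Lambda_g)$. An eigenvalue of an isometry of $\Lambda_g$ has degree at most $21$ over $\QQ$. Hence
\[
d_g\ \text{ divides }\ 2^5\cdot3^3\cdot5^2\cdot7\cdot11\cdot13\cdot17\cdot19 .
\]

For lower bounds, let $\gamma$ be an automorphism of a K3 surface $S$ that multiplies the holomorphic $2$-form by a root of unity of order $l$. Suppose that $\gamma$ fixes a primitive algebraic class $h$ with $h^2=2g-2$. Then $h^\perp\cong\Lambda_g$. The isometry induced on $h^\perp$ acts trivially on the discriminant group and fixes the period point, so it lies in $\Gamma$. Thus $l$ divides $d_g$.

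\smallskip\noindent\textbf{Case 1: the prime powers other than $25$.}
We use the following Weierstrass equations (cf.~\cite{Ko92,Og93}). Here $\zeta$ is a primitive $l$-th root of unity, and the automorphism is $(x,y,t)\mapsto(u^2x,u^3y,st)$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|c}
l&\text{equation}&(u,s)&s/u\\\hline
5&y^2=x^3+t^3x+t^7&(\zeta^3,\zeta^4)&\zeta\\
7&y^2=x^3+t^3x+t^8&(\zeta^3,\zeta^4)&\zeta\\
11&y^2=x^3+t^5x+t^2&(\zeta^5,\zeta^4)&\zeta^{-1}\\
13&y^2=x^3+t^5x+t&(\zeta^5,\zeta^4)&\zeta^{-1}\\
17&y^2=x^3+t^7x+t^2&(\zeta^7,\zeta^4)&\zeta^{-3}\\
19&y^2=x^3+t^7x+t&(\zeta^7,\zeta^4)&\zeta^{-3}\\
27&y^2=x^3+t^{10}+t&(\zeta,\zeta^6)&\zeta^5\\
32&y^2=x^3+t^2x+t^{11}&(\zeta,-\zeta^2)&-\zeta
\end{array}
\]
In each row, the two coefficients are sections of $\mathcal O(8)$ and $\mathcal O(12)$ on $\mathbb P^1$. At no point do they vanish simultaneously to orders at least $4$ and $6$. So the minimal resolution is a K3 surface. The automorphism multiplies $dx\wedge dt/y$ by $s/u$, which has order $l$. It fixes the classes of the zero section and of a fibre. These span a copy of $U$, which contains a primitive vector of square $2g-2$. So each $l$ in the table divides $d_g$, for every $g$.

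\smallskip\noindent\textbf{Case 2: the prime power $25$.}
Suppose that $25$ divides $d_g$. Then some $\gamma\in\Gamma$ of $5$-power order acts on a period $w$ by a primitive $25$-th root of unity. Extend $\gamma$ to the unimodular K3 lattice so that it fixes the polarization class $h$. Its characteristic polynomial must be $\Phi_{25}(x)(x-1)^2$, where $\Phi_{25}$ is the cyclotomic polynomial. Let $L$ be the fixed lattice and $T=L^\perp$. Since $h\in L$ and $w\in T\otimes\CC$, the lattice $L$ has signature $(1,1)$.

The isometry $\gamma$ acts trivially on $T^\vee/T\cong L^\vee/L$. So $(\gamma-1)T^\vee\subset T$, and $|\det T|$ divides $\Phi_{25}(1)=5$. On the other hand, the alternating form $\langle x,(\gamma-\gamma^{-1})y\rangle$ on $T$ has determinant
\[
\pm\Phi_{25}(1)\Phi_{25}(-1)\det T=\pm5\det T,
\]
and this is the square of a Pfaffian. Hence $|\det T|=5$ and $\det L=-5$. In a basis containing $h$, the Gram matrix of $L$ is
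\begin{equation}\label{eq:gram}
\begin{pmatrix}2g-2&b\\b&2c\end{pmatrix},\qquad b^2-(4g-4)c=5 .
\end{equation}
So $5$ is a square modulo $4g-4$.

Conversely, suppose that \eqref{eq:gram} has an integral solution $(b,c)$. Consider Kond\=o's surface \cite{Ko92}, the smooth double plane
\[
y^2=x_0^6+x_0x_1^5+x_1x_2^5 .
\]
For $\zeta$ of order $25$, the automorphism $(x_0,x_1,x_2,y)\mapsto(x_0,\zeta^5x_1,\zeta^{-1}x_2,y)$ multiplies the $2$-form by $\zeta^4$. By the preceding argument, applied to the polarization of degree $2$, its fixed lattice is even of rank $2$ and determinant $-5$. There is only one class of binary quadratic forms of discriminant $5$, so this lattice is isometric to \eqref{eq:gram}. It therefore contains a primitive class of square $2g-2$. That class is orthogonal to the period, hence algebraic. Thus $25$ divides $d_g$. \qed

\end{document}
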